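\documentclass{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{lem}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem*{theo}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\theoremstyle{definition}
\newtheorem{exm}[subsection]{Example}
\numberwithin{equation}{section}

\newcommand{\A}{{\mathcal A}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\kk}{{\Bbbk}}
\newcommand{\fa}{{\mathfrak a}}
\newcommand{\fg}{{\mathfrak g}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\bA}{{\overline A}}
\newcommand{\bul}{{\bullet}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Hilb}{Hilb}

\begin{document}

\title{Restrictions of rational $K(\pi,1)$ arrangements}
\author{Claude}
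\date{Autonomous unpublished manuscript}
\subjclass[2020]{52C35, 16S37, 05B35, 55P62}
\keywords{hyperplane arrangement, Orlik-Solomon algebra, Koszul algebra,
holonomy Lie algebra, restriction}

\begin{abstract}
A complex hyperplane arrangement is a rational $K(\pi,1)$ if and only if
its Orlik-Solomon algebra is Koszul.  We prove that this property passes
to all restrictions of rank at most three, so it is hereditary for
arrangements of rank at most four.  We also prove that it forces the
restrictions of every rank to have quadratic Orlik-Solomon algebras.
The results hold for all matroids and all coefficient fields.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}
Let $\A$ be a central arrangement of hyperplanes in $\C^\ell$.  Each
intersection $X$ of hyperplanes of $\A$ gives rise to two smaller
arrangements: the localization $\A_X$, which consists of the hyperplanes
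containing $X$, and the restriction $\A^X$, which the other hyperplanes
cut out on $X$.  A property of arrangements is {\em hereditary} if it
passes from $\A$ to every $\A^X$.  Supersolvability is hereditary by a
result of Stanley \cite{St}, and formality by a result of M\"oller,
M\"ucksch, and R\"ohrle \cite{MMR}.  M\"ucksch \cite[Problem 1.5]{Mu}
asks whether asphericity of the complement is hereditary.  For a
hyperplane $H$ of an aspherical arrangement, he studies a homomorphism
from the fundamental group of the complement of $\A^H$ to that of the
decone of $\A$.  He proves that it is injective if $\A$ has rank three.
If $\A$ has rank four, he proves that $\A^H$ is aspherical provided
that this homomorphism is injective.

Here we consider the same problem in rational homotopy theory.  Call
$\A$ a {\em rational $K(\pi,1)$} if the rational completion of its
complement is aspherical, see \cite{Fa,FR}.  Papadima and Yuzvinsky
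\cite{PY} showed that this holds if and only if the rational cohomology
ring of the complement, the Orlik-Solomon algebra of $\A$, is Koszul.
Supersolvable arrangements have this property \cite{SY}, and for a long
time they were the only known examples.  Le, Lowen, and McCullough
\cite{LLM} have now constructed others.  Thus Stanley's result does not
decide the following problem: {\em is every restriction of a rational
$K(\pi,1)$ arrangement a rational $K(\pi,1)$?}

The problem makes sense for an arbitrary matroid $M$ and its
Orlik-Solomon algebra $A(M)$ over an arbitrary field.  Restriction of
arrangements corresponds to contraction of matroids.  In Section
\ref{sec:prelim}, we recall the reduced algebra $\bA(M)$, and obtain
for each flat $X$ of rank $c$ a surjection
\begin{equation} \label{eq:isurj}
A(M) \twoheadrightarrow \bA(M/X)\otimes\Lambda(y_0,\dots,y_c)
\end{equation}
between algebras of the same top degree.  For $c=1$ this is the
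algebraic counterpart of the map used in \cite{Mu}.  We also recall a
complex $K_\bul(B;W)$, associated to a quotient $B$ of an exterior
algebra and a module $W$ over the holonomy Lie algebra $\fh(B)$.  When
$W$ is the enveloping algebra of $\fh(B)$, the homology $H_*(B)$ of this
complex measures the failure of $B$ to be Koszul.

In Section \ref{sec:top}, we show that if $A(M)$ is Koszul, then
\eqref{eq:isurj} forces the homology of $\bA(M/X)$ to vanish in the top
degree.  There are two steps.  We first use coefficients induced from
the abelian Lie algebra dual to the exterior factor.  This gives
vanishing over the enveloping algebra of a certain quotient of
$\fh(\bA(M/X))$.  We then pass from that quotient to the holonomy Lie
algebra itself, by a Lie analogue of an argument of Adams \cite{Ad} for
subcomplexes of aspherical $2$-complexes.  Because of the second step,
no injectivity hypothesis is needed.

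This vanishing is applied to restrictions in Section \ref{sec:restr},
and numerical consequences are drawn in Section \ref{sec:num}.  Our
results are summarized below.

\begin{theo}
Let $M$ be a loopless matroid whose Orlik-Solomon algebra is Koszul, let
$X$ be a proper flat of $M$, and let $r$ be the rank of $M/X$.
\begin{enumerate}
\item If $r\le 3$, then $A(M/X)$ is Koszul.
\item For every $r$, the algebra $A(M/X)$ is quadratic.
\item If $r=4$, then $A(M/X)$ is Koszul if and only if $M/X$ satisfies
the lower central series formula.
\end{enumerate}
In particular, all restrictions of a rational $K(\pi,1)$ arrangement of
rank at most four are rational $K(\pi,1)$ arrangements.
\end{theo}

\noindent Rank four is the first rank in which the problem has content,
and the theorem solves it there.  It is not a solution in all ranks: we
do not prove that restrictions of rank four or more are Koszul.  We also
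make no claim about asphericity of the complement itself.  In Section
\ref{sec:examples}, the theorem is used as a test for the Koszul
property.

\section{Preliminary Results}
\label{sec:prelim}
Fix a field $\kk$.  Tensor products of skew-commutative algebras are
taken in the graded sense.  Our references are \cite{OT} for
Orlik-Solomon algebras, \cite{Ox} for matroids, and \cite{PP} for Koszul
algebras.  The material in this section is standard.

Let $M$ be a loopless matroid of rank $\ell\ge 1$ on $\{1,\dots,n\}$.
Let $E$ be the exterior algebra over $\kk$ on $e_1,\dots,e_n$.  For
$S=\{i_1,\dots,i_p\}$, put
\[
\partial e_S=(e_{i_2}-e_{i_1})\cdots(e_{i_p}-e_{i_1}).
\]
The Orlik-Solomon algebra $A(M)$ is the quotient of $E$ by the ideal
generated by the $\partial e_S$ with $S$ dependent.  It is enough to use
the circuits $S$.  The algebra $A(M)$ has top degree $\ell$, it is
unchanged when $M$ is simplified, and
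$A(M_1\oplus M_2)=A(M_1)\otimes A(M_2)$.

Let $V\subset E^1$ be spanned by the differences $e_i-e_j$.  Then
$E=\Lambda V\otimes\Lambda(e_1)$, and $\partial e_S\in\Lambda V$.  Hence
\begin{equation} \label{eq:decone}
A(M)\simeq\bA(M)\otimes\Lambda(e_1),
\end{equation}
where $\bA(M)$ is the quotient of $\Lambda V$ by the ideal generated by
the same elements $\partial e_S$.  The top degree of $\bA(M)$ is
$\ell-1$.

A loopless matroid $N$ on the same ground set is a {\em weak image} of
$M$ if each dependent set of $M$ is dependent in $N$.  In this case, the
identity of $E$ induces a surjection $A(M)\twoheadrightarrow A(N)$.  For
a flat $X$, denote the submatroid on $X$ by $M|X$ and the contraction by
$M/X$.  If $M$ is the matroid of $\A$, these correspond to $\A_X$ and
$\A^X$ respectively.

\begin{prop} \label{prop:surj}
If $X$ is a flat of $M$ of rank $c<\ell$, there is a surjection of graded
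algebras
$A(M)\twoheadrightarrow\bA(M/X)\otimes\Lambda(y_0,\dots,y_c)$, where
each $y_j$ has degree one.
\end{prop}
\begin{proof}
Choose flats $\emptyset=X_0\subset X_1\subset\dots\subset X_c=X$, with
$X_j$ of rank $j$, and let
\[
N=M/X\oplus\bigoplus_{j=1}^c (M|X_j)/X_{j-1}.
\]
The matroid $N$ is loopless since the $X_j$ are flats.  A union of
independent sets, one from each summand, is independent in $M$.  So $N$
is a weak image of $M$.  Each of the last $c$ summands has rank one, and
its Orlik-Solomon algebra is an exterior algebra on one generator.  Now
apply \eqref{eq:decone} to $M/X$.
\end{proof}

By a {\em standard algebra} we mean a quotient $B=\Lambda V/J$, where
$V$ is finite dimensional and $J$ is a homogeneous ideal which vanishes
in degrees $0$ and $1$.  Let $\{v_i\}$ be a basis of $V=B^1$, and
$\{x_i\}$ the dual basis of $V^*$.  Put
\[
R=\Bigl\{\sum_{i,j}\psi(v_iv_j)\,x_j\otimes x_i \Bigm|
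\psi\in(B^2)^*\Bigr\}\subset V^*\otimes V^*,
\qquad U(B)=T(V^*)/(R).
\]
The elements of $R$ are linear combinations of commutators.  So $U(B)$
is the enveloping algebra of a graded Lie algebra $\fh(B)$ generated by
$\fh(B)_1=V^*$, the {\em holonomy Lie algebra} of $B$.  We write
$U(\fg)$ for the enveloping algebra of a Lie algebra $\fg$.

Given a left $U(B)$-module $W$, define
\begin{equation} \label{eq:complex}
K_q(B;W)=\Hom_\kk(B^q,W),\qquad (dz)(b)=\sum_i x_i\cdot z(v_ib).
\end{equation}
Then $(ddz)(b)=\sum_{i,j}x_jx_i\cdot z(v_iv_jb)$, which vanishes by the
definition of $R$.  Denote the homology of this complex by $H_q(B;W)$,
and abbreviate $H_q(B)=H_q(B;U(B))$.  Note that $K_\bul(B;U(B))$ is a
complex of free right $U(B)$-modules, and that $K_\bul(B;W)$ is obtained
from it by tensoring with $W$ over $U(B)$.  Its first terms are
$R\otimes U(B)\to V^*\otimes U(B)\to U(B)$, so $H_0(B)=\kk$ and
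$H_1(B)=0$.

A homomorphism $f:A\to B$ of standard algebras induces a homomorphism
$\fh(B)\to\fh(A)$, given in degree one by the transpose of $f$.  Thus a
$U(A)$-module $W$ is also a $U(B)$-module, and $z\mapsto z\circ f$ is a
chain map
\begin{equation} \label{eq:chain}
K_\bul(B;W)\longrightarrow K_\bul(A;W).
\end{equation}
It is injective if $f$ is surjective.  Combining \eqref{eq:chain} with
the map $U(B)\to U(A)$ makes $B\mapsto H_q(B)$ a contravariant functor.

\begin{prop} \label{prop:koszul}
A standard algebra $B$ is Koszul if and only if $H_q(B)=0$ for all
$q\ge2$.  In this case, $H_q(B;W)=\Tor_q^{U(B)}(\kk,W)$ for every $W$.
\end{prop}
\begin{proof}
If $B$ is Koszul, then it is quadratic, $U(B)$ is its quadratic dual,
and $K_\bul(B;U(B))$ is the Koszul resolution of $\kk$, see
\cite[Ch.~2]{PP}.  Conversely, suppose that $H_q(B)=0$ for $q\ge 2$.
Then $K_\bul(B;U(B))$ is a linear free resolution of $\kk$, so $U(B)$ is
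Koszul.  Its quadratic dual $\widehat B$ is therefore Koszul, and
\[
\dim\widehat B^q=\dim\Tor_q^{U(B)}(\kk,\kk)=\dim B^q .
\]
Since $\widehat B=\Lambda V/(J^2)$, where $J^2$ is the degree two part
of $J$, the algebra $\widehat B$ maps onto $B$.  Hence $B=\widehat B$.
\end{proof}

Since $H_*(B\otimes\Lambda(y))\simeq H_*(B)$ by the K\"unneth formula,
$A(M)$ is Koszul if and only if $\bA(M)$ is Koszul.

\begin{prop} \label{prop:local}
If $A(M)$ is Koszul and $Y$ is a nonempty flat of $M$, then $A(M|Y)$ is
Koszul.
\end{prop}
\begin{proof}
A circuit which is not contained in $Y$ has at least two elements outside
$Y$.  So setting $e_i=0$ for $i\notin Y$ defines a homomorphism
$A(M)\to A(M|Y)$, which is left inverse to the natural map
$A(M|Y)\to A(M)$.  By functoriality, $H_q(A(M|Y))$ is a direct summand of
$H_q(A(M))$.  Apply Proposition \ref{prop:koszul}.
\end{proof}

\section{Top Homology}
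\label{sec:top}
Let $B$ be a standard algebra with $B^q=0$ for $q>m$.  There are no
boundaries in degree $m$, so $H_m(B;W)$ is the space of cycles in
$K_m(B;W)$.  In particular, an inclusion of modules $W'\subseteq W$
gives an inclusion $H_m(B;W')\subseteq H_m(B;W)$.  The next lemma plays
the role of the argument of Adams \cite{Ad} mentioned in the
Introduction.

\begin{lem} \label{lem:lift}
Let $B$ be a standard algebra with $B^q=0$ for $q>m$, and let $\fg$ be a
quotient Lie algebra of $\fh(B)$.  If $H_m(B;U(\fg))=0$, then
$H_m(B)=0$.
\end{lem}
\begin{proof}
Write $U=U(B)=\bigoplus_{j\ge0}U_j$.  Let $\pi:U\to U(\fg)$ be the
projection, and $\Delta$ the coproduct of $U$.  Make $W=U(\fg)\otimes U$
a left $U$-module by the diagonal action, so that
\begin{equation} \label{eq:diag}
x\cdot(g\otimes u)=\pi(x)g\otimes u+g\otimes xu
\qquad\text{for }x\in V^*.
\end{equation}
The map $(\pi\otimes1)\circ\Delta:U\to W$ is $U$-linear.  It is
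injective, because the counit of $U(\fg)$ provides a left inverse.  So
it suffices to show that $H_m(B;W)=0$.

Suppose that $z\in K_m(B;W)$ is a nonzero cycle.  Write $z=\sum_j z_j$,
where $z_j$ takes values in $U(\fg)\otimes U_j$, and let $j$ be minimal
with $z_j\ne0$.  The second term of \eqref{eq:diag} raises the degree of
the second tensor factor.  Hence the component of $dz$ with values in
$U(\fg)\otimes U_j$ is $(d\otimes1)z_j$, where $z_j$ is viewed as an
element of $K_m(B;U(\fg))\otimes U_j$.  Thus $z_j$ lies in
$H_m(B;U(\fg))\otimes U_j=0$, a contradiction.
\end{proof}

\begin{thm} \label{thm:top}
Let $1\le m\le\ell$ and $k=\ell-m$.  Let $A$ and $B$ be standard
algebras, with $A^q=0$ for $q>\ell$ and $B^q=0$ for $q>m$.  Suppose that
$A$ is Koszul, and that there is a surjection of graded algebras
\[
A\twoheadrightarrow C=B\otimes\Lambda(y_1,\dots,y_k).
\]
Then $H_m(B)=0$.  If $m=1$, then the induced map $U(B)\to U(A)$ is
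injective.
\end{thm}
\begin{proof}
We have $\fh(C)=\fh(B)\times\fa$, where $\fa$ is abelian, with basis
$\eta_1,\dots,\eta_k$ dual to $y_1,\dots,y_k$.  The homomorphism
$\fh(C)\to\fh(A)$ is injective in degree one.  So we may identify $\fa$
with a $k$-dimensional abelian subalgebra of $\fh(A)$.  Consider the left
$U(A)$-module
\[
W=U(A)\otimes_{U(\fa)}\kk.
\]
By the Poincar\'e-Birkhoff-Witt theorem, $U(A)$ is a free right
$U(\fa)$-module.  Since $A$ is Koszul and $k<\ell$, Proposition
\ref{prop:koszul} gives
\[
H_\ell(A;W)=\Tor^{U(A)}_\ell(\kk,W)=\Tor^{U(\fa)}_\ell(\kk,\kk)
=\Lambda^\ell\fa=0.
\]
Because $A^{\ell+1}=0$, this says that $K_\ell(A;W)$ contains no nonzero
cycles.  The chain map $K_\bul(C;W)\to K_\bul(A;W)$ of \eqref{eq:chain}
is injective, so
\begin{equation} \label{eq:nocycles}
K_\ell(C;W)\ \text{contains no nonzero cycles.}
\end{equation}

Let $\fp$ be the image of $\fh(C)$ in $\fh(A)$.  Then $\fa$ is central
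in $\fp$, and $\fg=\fp/\fa$ is a quotient of $\fh(B)$.  As a right
$U(\fp)$-module, $U(A)$ has a basis which contains $1$.  Therefore
\[
U(\fg)=U(\fp)\otimes_{U(\fa)}\kk
\]
is a $U(C)$-submodule of $W$.  Each $\eta_j$ acts by zero on this
submodule.

Let $z\in K_m(B;U(\fg))$ be a cycle.  Put $y=y_1\cdots y_k$, and let
$y^{(j)}$ be the product with the factor $y_j$ omitted.  Since
$C^\ell=B^m\otimes y$, we may define $\hat z\in K_\ell(C;W)$ by
$\hat z(by)=z(b)$.  The space $C^{\ell-1}$ is spanned by the elements
$b'y$ with $b'\in B^{m-1}$ and the elements $by^{(j)}$ with $b\in B^m$.
Using $y_jy=0$ and $B^{m+1}=0$ in \eqref{eq:complex}, we find
\[
(d\hat z)(b'y)=(dz)(b')=0
\qquad\text{and}\qquad
(d\hat z)(by^{(j)})=\pm\,\eta_j\cdot z(b)=0.
\]
So $\hat z$ is a cycle, and $z=0$ by \eqref{eq:nocycles}.  Thus
$H_m(B;U(\fg))=0$, and Lemma \ref{lem:lift} yields $H_m(B)=0$.

If $m=1$, then $U(B)=T(V^*)$, where $V=B^1$.  The equation
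$H_1(B;U(\fg))=0$ says that the multiplication map
$V^*\otimes U(\fg)\to U(\fg)$ is injective.  By induction on the degree,
$T(V^*)\to U(\fg)$ is injective.  This map factors through
$U(\fp)\subseteq U(A)$, and the last assertion follows.
\end{proof}

\begin{rem} \label{rem:sharp}
For $m=3$, the hypotheses of Theorem \ref{thm:top} do not imply that $B$
is Koszul.  Let $A$ be the exterior face ring of the disjoint union of
two $2$-simplices.  It is defined by quadratic monomials, hence is
Koszul.  Removing the interior of one simplex gives a quotient $B$ of the
same top degree which is not quadratic.  So an extension of Theorem
\ref{thm:rank3} below to all ranks would have to use further properties
of Orlik-Solomon algebras.
\end{rem}

\section{Restrictions}
\label{sec:restr}
Throughout this section, $M$ is a loopless matroid and $A(M)$ is Koszul.

\begin{prop} \label{prop:interval}
Let $X\subset Y$ be flats of $M$, and suppose that $N=(M|Y)/X$ has rank
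$r\ge2$.  Then $H_{r-1}(\bA(N))=0$.
\end{prop}
\begin{proof}
Let $c$ be the rank of $X$.  The algebra $A(M|Y)$ has top degree $r+c$,
and is Koszul by Proposition \ref{prop:local}.  By Proposition
\ref{prop:surj}, it maps onto $\bA(N)\otimes\Lambda(y_0,\dots,y_c)$.
Apply Theorem \ref{thm:top} with $m=r-1$ and $k=c+1$.
\end{proof}

\begin{thm} \label{thm:rank3}
If $X$ is a proper flat of $M$ and $M/X$ has rank at most three, then
$A(M/X)$ is Koszul.
\end{thm}
\begin{proof}
Let $B=\bA(M/X)$.  Then $B^q=0$ for $q\ge3$, so $H_q(B)=0$ for $q\ge 3$.
If the rank of $M/X$ is less than three, then $B^2=0$ and $H_2(B)=0$.
If the rank is three, then $H_2(B)=0$ by Proposition
\ref{prop:interval}.  The result follows from Proposition
\ref{prop:koszul}.
\end{proof}

Taking $\kk=\Q$ and using \cite{PY}, we obtain the following.

\begin{cor} \label{cor:rank4}
Every restriction of rank at most three of a rational $K(\pi,1)$
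arrangement is a rational $K(\pi,1)$.  In particular, the rational
$K(\pi,1)$ property is hereditary for arrangements of rank at most four.
\end{cor}

Theorem \ref{thm:top} also applies to degenerations of line arrangements,
in which lines may acquire new incidences or come to coincide.

\begin{cor} \label{cor:weak}
If $M$ has rank three and $N$ is a loopless weak image of $M$ of rank
three, then $A(N)$ is Koszul.
\end{cor}
\begin{proof}
The algebra $A(M)$ maps onto $A(N)\simeq\bA(N)\otimes\Lambda(y)$.  So
$H_2(\bA(N))=0$ by Theorem \ref{thm:top}, and Proposition
\ref{prop:koszul} applies.
\end{proof}

For restrictions of higher rank, we use the fact that each defining
relation of an Orlik-Solomon algebra is supported on a flat.  On that
flat, the relation is controlled by the top homology.  We denote the
degree $q$ part of an ideal $J$ by $J^q$.

\begin{lem} \label{lem:gen}
Let $B=\Lambda V/J$ be a standard algebra with $B^q=0$ for $q>m$, where
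$m\ge2$.  If $H_m(B)=0$, then $\Lambda^{m+1}V=V\cdot J^m$.
\end{lem}
\begin{proof}
Let $\phi$ be a linear form on $\Lambda^{m+1}V$ which vanishes on
$V\cdot J^m$.  We must show that $\phi=0$.  The formula
\[
z(b)=\sum_i\phi(v_ib)\,x_i\in U(B)_1,\qquad b\in\Lambda^mV,
\]
gives zero for $b\in J^m$, so it defines a chain $z\in K_m(B;U(B))$.  For
$b'\in\Lambda^{m-1}V$, we have
\[
(dz)(b')=\sum_{i,j}\phi(v_iv_jb')\,x_jx_i .
\]
Since $m\ge2$, we have $J^2\cdot\Lambda^{m-1}V\subseteq V\cdot J^m$.
Hence the form $a\mapsto\phi(ab')$ on $\Lambda^2V$ vanishes on $J^2$, and
descends to $B^2$.  By the definition of $R$, it follows that
$(dz)(b')=0$ in $U(B)$.  So $z\in H_m(B)=0$.  The $x_i$ are linearly
independent in $U(B)_1$.  Therefore $\phi(v_ib)=0$ for all $i$ and $b$,
and $\phi=0$.
\end{proof}

\begin{thm} \label{thm:quad}
For every proper flat $X$ of $M$, the algebra $A(M/X)$ is quadratic.
\end{thm}
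\begin{proof}
Let $N$ be the simplification of $M/X$.  Let $I$ be the ideal of the
exterior algebra on the ground set of $N$ generated by the $\partial e_S$,
where $S$ ranges over the circuits with three elements.  We show by
induction on $r$ that $\partial e_S\in I$ for each circuit $S$ of $N$
with $r+1$ elements.  This is clear if $r=2$.

Let $r\ge3$, and let $N'$ be the submatroid of $N$ on the flat spanned
by $S$.  Then $N'$ has rank $r$, and is the simplification of $(M|Y)/X$
for a flat $Y$ of $M$.  Write $\bA(N')=\Lambda V/J$.  By Proposition
\ref{prop:interval} and Lemma \ref{lem:gen} with $m=r-1$,
\[
\partial e_S\in\Lambda^rV=V\cdot J^{r-1}.
\]
The ideal $J$ is generated by the elements $\partial e_{S'}$, where $S'$
is a circuit of $N'$, and $\partial e_{S'}$ has degree $|S'|-1$.  So
$J^{r-1}$ lies in the ideal generated by those $\partial e_{S'}$ with
$|S'|\le r$.  These belong to $I$ by induction.  Hence
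$\partial e_S\in I$.
\end{proof}

\section{Numerical Conditions}
\label{sec:num}
Let $P(M,t)=\Hilb(A(M),t)$ be the Poincar\'e polynomial of a loopless
matroid $M$ of rank $\ell$, and let $\chi(M,t)=t^\ell P(M,-1/t)$ be its
characteristic polynomial.  Put $\phi_j=\dim\fh(A(M))_j$.  If $M$ is the
matroid of a complex arrangement and $\kk=\Q$, then the $\phi_j$ are the
ranks of the lower central series quotients of the fundamental group of
the complement, by a theorem of Kohno \cite{Ko}.  We say that $M$
satisfies the {\em lower central series formula} if
\[
\prod_{j\ge1}(1-t^j)^{\phi_j}=P(M,-t).
\]
By the Poincar\'e-Birkhoff-Witt theorem, the product on the left is the
reciprocal of the Hilbert series of $U(A(M))$.

For a standard algebra $B$, assign the weight $q+j$ to
$\Hom(B^q,U(B)_j)$.  The differential \eqref{eq:complex} preserves
weights.  Taking Euler characteristics in each weight gives
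\begin{equation} \label{eq:euler}
\Hilb(B,-t)\cdot\Hilb(U(B),t)=1+\sum_{q\ge2}(-1)^q\Hilb(H_q(B),t).
\end{equation}

\begin{thm} \label{thm:num}
Suppose that $A(M)$ is Koszul.  Let $X$ be a flat of $M$, and let $N$ be
the simplification of $M/X$.  Suppose that $N$ has rank $r$ and $p$
elements.
\begin{enumerate}
\item If $r=2$, then $\chi(M,t)$ has a real root which is at least $p-1$.
\item If $r=3$, then $N$ satisfies the lower central series formula, and
all roots of $\chi(N,t)$ are real.  Equivalently, the latter assertion
reads
\begin{equation} \label{eq:ineq}
4\sum_L(|L|-1)\le(p-1)(p+3),
\end{equation}
where $L$ ranges over the flats of $N$ of rank two.
\item If $r=4$, then $A(N)$ is Koszul if and only if $N$ satisfies the
lower central series formula.
\end{enumerate}
\end{thm}
\begin{proof}
If $B$ is Koszul, then $\Hilb(U(B),t)=1/\Hilb(B,-t)$ by
\eqref{eq:euler}.  This series has nonnegative coefficients.  If
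$B^1\ne0$, its radius of convergence $\rho$ is finite, and Pringsheim's
theorem shows that $\Hilb(B,-\rho)=0$.

(1) Here $U(\bA(N))$ is a free associative algebra on $p-1$ generators.
It embeds in $U(A(M))$ by Proposition \ref{prop:surj} and the last
assertion of Theorem \ref{thm:top}.  So for $B=A(M)$ we have
$\rho\le1/(p-1)$, and $1/\rho$ is a root of $\chi(M,t)$.

(2) The algebras $A(N)$ and $\bA(N)$ are Koszul by Theorem
\ref{thm:rank3}.  The formula follows from \eqref{eq:euler}.  We have
$\Hilb(\bA(N),t)=1+b_1t+b_2t^2$, where $b_1=p-1$ and
$b_2=\sum_L(|L|-1)-(p-1)$.  This polynomial has the real root $-\rho$.
So both of its roots are real, and $4b_2\le b_1^2$, which is
\eqref{eq:ineq}.

(3) We have $H_q(A(N))\simeq H_q(\bA(N))$.  This vanishes for $q\ge4$
since $\bA(N)$ has top degree three, and for $q=3$ by Proposition
\ref{prop:interval}.  So \eqref{eq:euler} becomes
\[
P(N,-t)\cdot\Hilb(U(A(N)),t)=1+\Hilb(H_2(A(N)),t).
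\]
Thus the lower central series formula holds if and only if
$H_2(A(N))=0$.  By Proposition \ref{prop:koszul}, this is equivalent to
$A(N)$ being Koszul.
\end{proof}

Theorems \ref{thm:rank3}, \ref{thm:quad}, and \ref{thm:num}(3) together
constitute the theorem stated in the Introduction.

\section{Examples}
\label{sec:examples}
Two familiar necessary conditions for $A(M)$ to be Koszul are that all
localizations be Koszul, and that the series $1/P(M,-t)$ have nonnegative
coefficients.  We exhibit arrangements in each rank at least four which
meet both conditions, and which are excluded by \eqref{eq:ineq}.

\begin{exm} \label{exm:cycle}
Let $m\ge2$ and $n\ge3$, and let $\alpha$ be a primitive $m$-th root of
unity.  Define an arrangement $\A_{m,n}$ in $\C^{n+1}$ by
\[
Q(\A_{m,n})=u_0\prod_{i=1}^n(u_i^m-u_0^m)\cdot
(u_1-u_2)\cdots(u_{n-1}-u_n)(u_n-\alpha u_1).
\]
Arrangements of this kind occur in the work of DiPasquale and Wakefield
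on free multiarrangements \cite{DP,DW}.  After a change of coordinates,
$\A_{2,3}$ is the ideal arrangement of type $D_4$ which M\"ucksch
\cite[Prop.~5.5]{Mu} shows is not aspherical.  We refer to the last $n$
hyperplanes as the edges of a cycle with vertices $u_1,\dots,u_n$.

\smallskip
\noindent(1)\quad Set $u_0=1$, and let $\Sigma$ be the complement in $\C$
of the $m$-th roots of unity.  Any $j<n$ of the edges meet $\Sigma^n$ in
a copy of $\Sigma^{n-j}$.  Since $\alpha\neq1$, all $n$ edges meet only
at the origin, which lies in $\Sigma^n$.  By inclusion and exclusion,
\[
\chi(\A_{m,n},t)=(t-1)\sum_{j=0}^n(-1)^j\binom nj(t-m)^{n-j}
=(t-1)(t-m-1)^n.
\]
Hence the series $1/P(\A_{m,n},-t)$ has positive coefficients.

\smallskip
\noindent(2)\quad Consider the localization at a nonzero point.  If the
point lies on all the edges, then it is on the $u_0$-axis, and the
localization is Boolean.  Otherwise, the edges through the point form a
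union of disjoint paths.  Order the variables, beginning with $u_0$, so
that each $u_i$ is joined by these edges to at most one earlier variable
$u_j$.  If two hyperplanes of the localization have last variable $u_i$,
their intersection lies in $u_0=0$ or in a hyperplane $u_j=su_0$ with
$s^m=1$.  That hyperplane belongs to the localization and involves only
earlier variables.  Thus every proper localization is supersolvable, and
its Orlik-Solomon algebra is Koszul.

\smallskip
\noindent(3)\quad The restriction of $\A_{m,n}$ to the subspace $u_0=0$,
$u_3=\dots=u_n$ is defined by
\[
u_1u_2u_3(u_1-u_2)(u_2-u_3)(u_3-\alpha u_1).
\]
These six projective lines have three triple points and six double
points.  The two sides of \eqref{eq:ineq} are $48$ and $45$, so the
inequality fails.

\smallskip
By Theorem \ref{thm:num}, the Orlik-Solomon algebra of $\A_{m,n}$ is not
Koszul over any field.  In particular, $\A_{m,n}$ is not a rational
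$K(\pi,1)$.
\end{exm}

\end{document}
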